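\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf The steady circulation of a layered wind-driven ocean in the Rhines--Young limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weak diffusion of potential vorticity selects the wind-driven gyre predicted by Rhines and Young in 1982. For any number of layers and any stratification, all steady solutions of the planetary-scale quasi-geostrophic equations with diffusivity $\kappa$ and surface drag $r$ converge to one explicit profile as $r\to0$ and $\kappa/r^3\to0$. The convergence is uniform outside the western boundary layer, with a rate. For mid-ocean gyres without drag, we obtain the rate $\kappa^{1/3}$ for two or three layers, and a necessary and sufficient condition for convergence for any number of layers.
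\end{abstract}

\section{Introduction}
Below their surface layer, the great ocean gyres contain wide pools of almost uniform potential vorticity. The classical explanation of these pools, and of the depth reached by the wind-driven flow, is the theory of Rhines and Young \cite{RY1,RY2,YR} (see also \cite[Chapter 3]{P}). Its setting is the steady quasi-geostrophic system with $N\geq2$ layers, at scales so large that relative vorticity is neglected. In the basin $\Omega=(0,L)\times(0,1)$, the stream functions $\psi=(\psi_1,\dots,\psi_N)$, numbered from the top, solve
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
J(\psi_1,q_1)=\kappa\Delta q_1+(w-r\Delta\psi_1)/h_1,&\\
J(\psi_i,q_i)=\kappa\Delta q_i&\text{for }2\leq i\leq N,\\
\psi=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $J(f,g)=f_xg_y-f_yg_x$ and the potential vorticities are
\begin{equation}\label{defq}
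q_i=y+\frac{\eta_{i-1}-\eta_i}{h_i},\qquad
\eta_k=\frac{\psi_k-\psi_{k+1}}{g_k}\quad(1\leq k<N),\qquad \eta_0=\eta_N=0.
\end{equation}
The constants $h_i>0$ and $g_k>0$ are the thicknesses and the reduced gravities. The function $w$ is the Ekman pumping, $\kappa>0$ is an eddy diffusivity and $r\geq0$ is a surface drag. A weighted sum of the equations shows that the total transport $\sigma=\sum h_i\psi_i$ satisfies
\begin{equation}\label{baro}
r\Delta\psi_1+\partial_x\sigma=\partial_xS,\qquad S(x,y)=-\int_x^Lw(x',y)\,dx'.
\end{equation}
When $\kappa=r=0$, this gives Sverdrup's relation $\sigma=S$, but nothing determines how the transport is shared among the layers. For instance, $(S/h_1,0,\dots,0)$ solves the differential equations, and if $N=2$ one may take for $\psi_2$ any function of $y+S/(g_1h_1h_2)$ inside the closed contours of this quantity. Rhines and Young argued formally, with the circulation integral of Prandtl and Batchelor \cite{B}, that weak diffusion removes the ambiguity. Each subsurface layer should be at rest except in pools where its potential vorticity is constant, and the constants should be fixed by continuity at the edges of the pools.

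To our knowledge, this prediction has not been proved for the coupled system. When $r=0$ and $N=2$, or $N=3$ with $g_1h_1=g_2h_3$, the problem reduces to linear equations with a strong drift, of the kind studied by Freidlin and Wentzell \cite{FW}. In general the drifts are unknown, and so are the pools and the topology of the streamlines. For the steady Navier--Stokes equations, Fei, Gao, Lin and Tao \cite{FGLT} constructed Prandtl--Batchelor flows close to a rigid rotation. Gui, Xie and Xu \cite{GXX} recently proved the Prandtl--Batchelor theorem without assuming nested streamlines, provided that the velocities converge in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$ to a $C^2$ Euler flow. Here the convergence is what has to be proved, and the limiting velocities are discontinuous. Western boundary layers have been analysed for a homogeneous ocean \cite{DG,DSR} and for a linear stratified model \cite{DGe}, where the selection of the pools does not arise.

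The western boundary is a real difficulty. If $S(0,\cdot)\neq0$, some friction is needed to close the gyre. The construction of \cite{YR} supposes that the boundary layer leaves the pools unchanged, and Ierley and Young \cite{IY} found that this fails if the gyre is closed by interfacial and bottom drag. In (\ref{sys}), the drag acts on the forced layer only, as it does when the wind stress depends on the surface current \cite{DF}. The subsurface layers therefore obey exactly the diffusive equations of \cite{RY2}. We show in this paper that the Rhines--Young gyre is then the limit of every steady solution. No smallness of the wind and no property of the streamlines is assumed.

\subsection{Calculation of the Rhines--Young profile}
Throughout the paper, we make two assumptions on the wind.
\begin{itemize}
\item[(W1)] $S$ is Lipschitz on $\Ob$ and vanishes for $y=0$ and $y=1$.
\item[(W2)] For each $y$, $S(\cdot,y)$ does not change sign, and there is $x_0\in[0,L]$ such that $|S(\cdot,y)|$ is nondecreasing on $[0,x_0]$ and nonincreasing on $[x_0,L]$.
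\end{itemize}
They hold for the single gyre $w=-\sin\pi y$ and the double gyre $w=-\sin2\pi y$. They also hold for the mid-ocean gyre of \cite{RY1}, where $S$ is the positive part of a paraboloid.

We first choose coordinates in $\R^N$. Let $Z_k=h_1+\dots+h_k$ and, for $1\leq n<N$,
$$T_n=\sum_{k=1}^ng_kZ_k,\qquad\lambda_n=h_{n+1}T_n,\qquad\Lambda_n=\lambda_1+\dots+\lambda_n.$$
For $n<N$, define $e^n\in\R^N$ by $e^n_i=(g_i+\dots+g_n)/T_n$ if $i\leq n$, and $e_i^n=0$ otherwise. Let $e^N=(1,\dots,1)/Z_N$. Then
\begin{equation}\label{en}
e^n_i>0\ \text{ for }i\leq n,\qquad e_i^n=0\ \text{ for }i>n,\qquad\sum_ih_ie^n_i=1.
\end{equation}
If $\psi=e^n$ with $n<N$, then $\eta_k=1/T_n$ for $1\leq k\leq n$ and $\eta_k=0$ for $k>n$. By linearity, every $\psi$ satisfies
\begin{equation}\label{coord}
\psi=\sum_{n=1}^Nb_ne^n,\quad\sigma=\sum_{n=1}^Nb_n,\quad\text{where }\ b_n=\lambda_n(q_{n+1}-y)\ \ (n<N),\quad b_N=Z_N\psi_N.
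\end{equation}

The following formal argument explains the profile; it is not used in the proofs. Let
$$m_\pm(y)=\max_{0\leq x\leq L}\big(\pm S(x,y)\big)\geq0,$$
and follow a parallel on which $S\geq0$ in the direction of increasing $S$. At first only the top layer moves, so that only $b_1$ grows. When the second layer starts to move, $q_2$ becomes constant, $b_1$ stops and $b_2$ grows, and so on. Thus $b_1+\dots+b_n=\min(S,\theta_n(y))$ for some thresholds $\theta_n\leq m_+$. Now $\theta_n+\Lambda_ny$ is the value of $\sum_{j\leq n}\lambda_jq_{j+1}$ at the point of the parallel where $S$ is largest. It should be nondecreasing in $y$ by the maximum principle, and locally constant where $\theta_n<m_+$. This, and the symmetric argument for $S\leq0$, lead us to define
\begin{equation}\label{theta}
\theta_n^+(y)=\min_{y\leq s\leq1}\big\{m_+(s)+\Lambda_n(s-y)\big\},\qquad
\theta_n^-(y)=\min_{0\leq s\leq y}\big\{m_-(s)+\Lambda_n(y-s)\big\}
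\end{equation}
for $1\leq n<N$. With $\theta_0^\pm=0$ and $\theta_N^\pm=+\infty$, we set, for $p\geq0$,
\begin{equation}\label{Psi}
\Psi(y,\pm p)=\pm\sum_{n=1}^N\Big(\min\big(p,\theta^\pm_n(y)\big)-\min\big(p,\theta^\pm_{n-1}(y)\big)\Big)e^n.
\end{equation}
The function $\Psi$ is Lipschitz, and the Rhines--Young gyre is $\Psi(y,S)$. Its layer $n+1$ moves exactly where $S>\theta_n^+$ or $S<-\theta_n^-$. These pools are nested, and the profile has a corner along their edges. If $m_+$ is concave, then $\theta_n^+=\min(m_+,\Lambda_n(1-y))$. This is the classical case, in which each pool takes the potential vorticity of the northern wall.

\subsection{Goal and strategy}
By a solution of (\ref{sys}), we mean a weak solution in $(H_0^1(\Omega)\cap C(\Ob))^N$. We do not know that it is unique, and we want to estimate all solutions. For this reason we do not linearize about the profile, and we argue along paths instead.

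The first step is a quantitative Prandtl--Batchelor theorem: $q_i$ varies by at most $\tau$ on each component of $\{|\psi_i|>\tau\}$, where $\tau^3$ is of the size of $\kappa(1+\|\nabla\psi\|_{L^2}^2)$. The proof uses curves on which a function obeying the maximum principle stays above or below a level, a device familiar from the work of Amick \cite{A}. Next, we show that all the coordinates $b_n$ almost increase along any nearly zonal path on which $\sigma$ or $\psi_1$ almost increases. This is a one-sided analogue of the oscillation inequalities for the Skorokhod problem \cite{BK,W}. It allows us to turn (\ref{baro}) into a scalar elliptic equation for a function close to $\sigma$, and then to cross the western boundary layer by almost monotone paths. The thresholds (\ref{theta}) are identified last.

\begin{theo}\label{main}
Let $N\geq2$ and $h_i,g_k>0$, and assume (W1) and (W2). For all $\kappa,r>0$, (\ref{sys}) has a solution. Moreover, there are $\delta_0,C>0$ such that if
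$$\delta:=r^{1/6}+\frac{\kappa^{1/3}}{r}\leq\delta_0,$$
then every solution satisfies
\begin{equation}\label{est1}
|\psi-\Psi(y,S)|\leq C\delta\quad\text{in }[\delta,L]\times[0,1],
\end{equation}
and
\begin{equation}\label{est2}
|\psi-\Psi(y,\sigma)|\leq C\delta\quad\text{in }\Ob.
\end{equation}
For $i\geq2$, the oscillation of $q_i$ on each component of $\{|\psi_i|>C\delta\}$ is at most $C\delta$.
\end{theo}

By (\ref{defq}), the potential vorticities converge at the same rate. Estimate (\ref{est2}) says that the vertical structure of the profile persists inside the western boundary current.

If $S$ vanishes on the western wall, no drag is needed, and we can treat the problem of \cite{RY1} as it stands. Define the dissipation
$$\mathcal E=\kappa\sum_{k=1}^{N-1}g_k\int_\Omega|\nabla\eta_k|^2.$$

\begin{theo}\label{main2}
Assume (W1), (W2), $S(0,\cdot)=0$ and $r=0$. For every $\kappa>0$, (\ref{sys}) has a solution. There is $C>0$, independent of $\kappa$, such that every solution satisfies
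\begin{equation}\label{kato}
C^{-1}\mathcal E\leq\|\psi-\Psi(y,S)\|_{L^\infty(\Omega)}\leq C(\kappa+\mathcal E)^{1/3}.
\end{equation}
If $N\leq3$, or more generally if
\begin{equation}\label{strat}
\sum_{k=3}^{N-1}g_k(Z_N-Z_k)^2<4g_1h_1(h_1+h_2),
\end{equation}
then $\mathcal E\leq C\kappa$, and the error is $O(\kappa^{1/3})$.
\end{theo}

\begin{rem}
By (\ref{kato}), convergence as $\kappa\to0$ is equivalent to the absence of anomalous dissipation, as in Kato's criterion \cite{K}. If $r=0$ and (\ref{strat}) fails, we do not know whether $\mathcal E\to0$ for all solutions. Theorem \ref{main} has no such restriction. We do not claim that the exponents or the range $\kappa\ll r^3$ are optimal.
\end{rem}

Here is the explicit form of Theorem \ref{main} for the standard subtropical gyre with uniform stratification, in which case $m_+$ is concave and $\Lambda_n=n(n+1)(n+2)/(6N^3)$.

\begin{cor}
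Let $w=-\sin\pi y$, $h_i=g_k=1/N$ and $1\leq n<N$. As $r\to0$ and $\kappa/r^3\to0$, all solutions converge locally uniformly in $\Omega$ to the same limit. In the region
$$(L-x)\sin\pi y>\frac{n(n+1)(n+2)}{6N^3}\,(1-y),$$
this limit has $\psi_{n+1}>0$ and $q_{n+1}=1$. Elsewhere it has $\psi_{n+1}=0$.
\end{cor}

For large $N$, one recognizes the bowl of depth $(6S/(1-y))^{1/3}$ found in \cite{YR}.

\subsection{Organization of the paper}
Section \ref{sec2} contains existence, the energy estimates, the homogenization lemma and its consequences along paths. Section \ref{sec3} deals with the total transport and the western boundary layer. In Section \ref{sec4} we identify the thresholds and prove both theorems.

\paragraph{Notations.}
\begin{itemize}
\item Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $L$, $N$, the $h_i$, the $g_k$ and the Lipschitz constant of $S$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.
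\item Points are written $z=(x,y)$, and $y$ is called the latitude. The western wall is $\{x=0\}$. A path is a continuous map from a compact interval to $\Ob$.
\item A function $f$ on an interval, or along a path, is \emph{$\eps$-increasing} if $f(s')\geq f(s)-\eps$ whenever $s'\geq s$. It is $\eps$-decreasing if $-f$ is $\eps$-increasing.
\end{itemize}

\section{Homogenization in the subsurface layers}\label{sec2}
In this section $\kappa>0$, and either $r>0$, or $r=0$ and $S(0,\cdot)=0$. In the second case, (\ref{baro}) means that $\sigma=S$.

\subsection{Existence and maximum principle}
We have $\sum h_iq_i=Z_Ny$ and
$$\sum_ih_iJ(\psi_i,q_i)=\partial_x\sigma+\sum_{k=1}^{N-1}J(\psi_{k+1}-\psi_k,\eta_k)=\partial_x\sigma.$$
Thus the first equation of (\ref{sys}) can be replaced by (\ref{baro}). The others read
\begin{equation}\label{divform}
\partial_x(\kappa\partial_xq_i-\psi_i\partial_yq_i)+\partial_y(\kappa\partial_yq_i+\psi_i\partial_xq_i)=0,\qquad q_i=y\ \text{ on }\partial\Omega.
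\end{equation}
For bounded $\psi_i$, this is a uniformly elliptic equation in divergence form. Note also that, by (\ref{coord}),
\begin{equation}\label{rho}
Z_N\psi_1=\sigma+\rho,\qquad\rho=\sum_{n<N}(Z_Ne_1^n-1)\lambda_n(q_{n+1}-y).
\end{equation}

\begin{lem}\label{exist}
System (\ref{sys}) has a solution.
\end{lem}

\begin{proof}
We use the linear theory of \cite[Theorems 8.1, 8.3, 8.16 and 8.29]{GT}. Let $\mathcal K$ be the closed convex set of those $(q_2,\dots,q_N)\in C(\Ob)^{N-1}$ with $0\leq q_i\leq1$ and $q_i=y$ on $\partial\Omega$. Given $q\in\mathcal K$, define $\rho$ by (\ref{rho}) and solve
$$r\Delta\psi_1+Z_N\partial_x\psi_1=\partial_x(S+\rho),\qquad\psi_1=0\ \text{ on }\partial\Omega.$$
If $r>0$ the solution is in $H^1_0\cap C(\Ob)$, and if $r=0$ it is $(S+\rho)/Z_N$. The functions $\psi_1,q_2,\dots,q_N$ determine $\psi$ through (\ref{coord}), and the map $q\mapsto\psi$ is bounded and continuous in the uniform norm. Let $\tilde q_i$ solve the linear problem (\ref{divform}) with this $\psi_i$. Then $\tilde q\in\mathcal K$, and $\tilde q$ stays in a bounded subset of $H^1\cap C^\alpha(\Ob)$ for some $\alpha>0$. By uniqueness for the linear problem, $q\mapsto\tilde q$ is continuous. Schauder's theorem gives a fixed point, for which $\psi\in (H^1_0\cap C(\Ob))^N$.
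\end{proof}

From now on, $\psi$ is an arbitrary solution.

\begin{lem}\label{maxp}
For $i\geq2$, $q_i$ is H\"older continuous and $0\leq q_i\leq1$. If $q_i(z)>c$, then $z$ is joined to $\partial\Omega$ by a polygonal path in $\{q_i>c\}$. The same holds for $\{q_i<c\}$.
\end{lem}

\begin{proof}
The first sentence follows from (\ref{divform}) as above. The component of $\{q_i>c\}$ in $\Ob$ containing $z$ is polygonally connected. If it did not meet $\partial\Omega$, we would have $q_i=c$ on its boundary, contrary to the maximum principle.
\end{proof}

\subsection{Energy estimates}
\begin{lem}\label{energy}
We have $\|\nabla\psi_N\|_2\leq\dots\leq\|\nabla\psi_1\|_2$ and
\begin{equation}\label{enid}
\mathcal E+r\|\nabla\psi_1\|_2^2=-\int_\Omega w\psi_1.
\end{equation}
If $r=0$ and (\ref{strat}) holds, then $\|\nabla\psi\|_2\lesssim1$.
\end{lem}

\begin{proof}
Write $\langle f,g\rangle=\int\nabla f\cdot\nabla g$ and $\|f\|^2=\langle f,f\rangle$. The Jacobians are in $L^1$, so functions in $H_0^1\cap L^\infty$ are admissible test functions. We have $\int\psi_iJ(\psi_i,q_i)=\int J(\psi_i^2/2,q_i)=0$ and $\langle\psi_i,y\rangle=0$. Testing equation $i\geq2$ with $\psi_i$ therefore gives $\langle\psi_i,\eta_{i-1}-\eta_i\rangle=0$. Summing over $i>k$, we find
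\begin{equation}\label{sumk}
\langle\psi_{k+1},\eta_k\rangle=\sum_{k<j<N}g_j\|\eta_j\|^2\geq0\qquad(1\leq k<N).
\end{equation}
Hence $\langle\psi_{k+1},\psi_k\rangle\geq\|\psi_{k+1}\|^2$, which proves the first claim. Testing the first equation with $\psi_1$ gives $\kappa\langle\psi_1,\eta_1\rangle+r\|\psi_1\|^2=-\int w\psi_1$. Since $\psi_1=\psi_2+g_1\eta_1$, this is (\ref{enid}).

Let now $r=0$ and $X^2=\sum_{2\leq k<N}g_k\|\eta_k\|^2$. We write
$$S=h_1\psi_1+h_2\psi_2+(Z_N-Z_2)\psi_3-\sum_{k=3}^{N-1}g_k(Z_N-Z_k)\eta_k,$$
where the last two terms are absent if $N=2$. By (\ref{sumk}), $\langle\psi_2,\psi_1\rangle=\|\psi_2\|^2+g_1X^2$ and $\langle\psi_2,\psi_3\rangle\geq0$. Thus
$$\langle\psi_2,S\rangle\geq(h_1+h_2)\|\psi_2\|^2+g_1h_1X^2-\Big(\sum_{k=3}^{N-1}g_k(Z_N-Z_k)^2\Big)^{1/2}\|\psi_2\|X.$$
Under (\ref{strat}), the right-hand side is a positive definite form in $(\|\psi_2\|,X)$. This bounds $\|\psi_2\|$, hence $\|\psi_i\|$ for $i\geq2$. The bound on $\|\psi_1\|$ follows from $\sigma=S$.
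\end{proof}

\subsection{A quantitative Prandtl--Batchelor theorem}
\begin{lem}\label{PB}
There is a constant $C_0$ such that, with
\begin{equation}\label{tau}
\tau=C_0\,\kappa^{1/3}\big(1+\|\nabla\psi\|_2^2\big)^{1/3},
\end{equation}
we have $\osc_Eq_i\leq\tau$ for every $i\geq2$ and every connected subset $E$ of $\{|\psi_i|>\tau\}$.
\end{lem}

\begin{proof}
We may assume that $E$ is a component of $\{\psi_i>\tau\}$, the other sign being identical. Suppose that $q_i(z_-)<c$ and $q_i(z_+)>c+\tau$ for some $z_\pm\in E$ and $c\in\R$. By Lemma \ref{maxp}, there are simple polygonal arcs $\gamma_-\subset\{q_i<c\}$ and $\gamma_+\subset\{q_i>c+\tau\}$ which start at $z_-$ and $z_+$ and meet $\partial\Omega$ only at their ends. They are disjoint. Take also a simple polygonal arc from $z_-$ to $z_+$ in $E$, and let $\gamma_0$ be its part between its last point on $\gamma_-$ and its next point on $\gamma_+$. Then $\gamma_0$, the final parts of $\gamma_\pm$ and an arc of $\partial\Omega$ bound a Jordan polygon $D\subset\Omega$.

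Choose smooth functions $F$ and $G$ such that
$$F=0\text{ on }(-\infty,\tau/2],\quad F=1\text{ on }[\tau,\infty),\qquad G=0\text{ on }(-\infty,c],\quad G=1\text{ on }[c+\tau,\infty),$$
and $|F^{(j)}|+|G^{(j)}|\lesssim\tau^{-j}$ for $j=1,2$. The form $F(\psi_i)\,dG(q_i)$ vanishes near $\partial\Omega$ and near $\gamma_\pm$. Near $\gamma_0$ it equals $dG(q_i)$, and $G(q_i)$ goes from $0$ to $1$ along $\gamma_0$. With $\Gamma=F'(\psi_i)G'(q_i)$, Stokes' formula gives
\begin{equation}\label{degree}
\Big|\int_D\Gamma\,J(\psi_i,q_i)\Big|=1.
\end{equation}
To justify this, extend $\psi_i$ by $0$ and $q_i$ by $y$, and mollify. The mollified functions converge uniformly, so they eventually satisfy the same strict inequalities on the four arcs, and (\ref{degree}) holds for them. They also converge in $H^1$, so we can pass to the limit.

The function $\Gamma$ vanishes near $\partial D$. Testing equation $i$ with $\Gamma\mathbf 1_D$, we obtain
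$$1=\kappa\Big|\int_D\nabla\Gamma\cdot\nabla q_i\Big|\lesssim\frac{\kappa}{\tau^3}\int_\Omega\big(|\nabla\psi_i|^2+|\nabla q_i|^2\big)\lesssim C_0^{-3}.$$
This is impossible if $C_0$ is large.
\end{proof}

\subsection{Monotonicity along paths}
The next lemma does not involve the equation. Its point is that errors do not accumulate, however many times a layer starts and stops moving.

\begin{lem}\label{mono}
For $1\leq i\leq N$, let $\ell_i(b)=\sum_{n\geq i}\alpha_{in}b_n$, where all $\alpha_{in}>0$. Let $b$ be a continuous map from a compact interval to $\R^N$, and let $\eps>0$. Assume that $\ell_1(b)$ is $\eps$-increasing and that, for $i\geq2$, $\osc b_{i-1}\leq\eps$ on every subinterval on which $|\ell_i(b)|>\eps$. Then every $b_n$ is $C\eps$-increasing, where $C$ depends only on the $\alpha_{in}$.
\end{lem}

\begin{proof}
The hypotheses remain true if $\eps$ is increased or if the interval is shortened. We argue by induction on $N$, the case $N=1$ being clear.

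Consider first a subinterval on which $|\ell_2(b)|>\eps$. There $\osc b_1\leq\eps$, so $\sum_{n\geq2}\alpha_{1n}b_n$ is $C\eps$-increasing. We apply the induction hypothesis to $(b_2,\dots,b_N)$, with this form and $\ell_3,\dots,\ell_N$. It follows that all the $b_n$ are $C\eps$-increasing on the subinterval. In particular, $\ell_2(b)$ is $C'\eps$-increasing there, for some constant $C'$.

Let $M=(C'+2)\eps$. If $\ell_2(b)\geq M$ at some time, then by the preceding paragraph and continuity, $\ell_2(b)\geq2\eps$ at all later times. In the same way, if $\ell_2(b)\leq-M$ at some time, then $\ell_2(b)\leq-2\eps$ at all earlier times. The interval is thus the union of at most three consecutive closed intervals, with $|\ell_2(b)|>\eps$ on the first and the last, and $|\ell_2(b)|\leq M$ on the middle one.

It remains to treat the middle interval. There, both $\ell_2(b)$ and $-\ell_2(b)$ are $2M$-increasing. The induction hypothesis, applied to $\pm(b_2,\dots,b_N)$ with the forms $\ell_2,\dots,\ell_N$, gives $\osc b_n\leq C\eps$ for $n\geq2$. Since $\ell_1(b)$ is $\eps$-increasing, $b_1$ is $C\eps$-increasing.
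\end{proof}

\begin{cor}\label{path}
Let $\eps\geq\tau$, and let $\gamma$ be a path with $\osc_\gamma y\leq\eps$. If $\sigma$ or $\psi_1$ is $\eps$-increasing along $\gamma$, then all the coordinates $b_n$ of (\ref{coord}) are $C\eps$-increasing along $\gamma$. If $\osc_\gamma\sigma\leq\eps$, then $\osc_\gamma b_n\lesssim\eps$.
\end{cor}

\begin{proof}
By (\ref{en}) and (\ref{coord}), we can take $\ell_i(b)=\psi_i$ for $i\geq2$, and $\ell_1(b)=\sigma$ or $\psi_1$. By Lemma \ref{PB}, $b_{i-1}=\lambda_{i-1}(q_i-y)$ has oscillation at most $2\lambda_{i-1}\eps$ on any subinterval where $|\psi_i|>\eps$. So Lemma \ref{mono} applies. For the last claim, run through $\gamma$ in both directions.
\end{proof}

\section{Estimates on the total transport}\label{sec3}
In this section $r>0$, and we write $u=\psi_1$. By (\ref{baro}), $u\in H^2_{\rm loc}$. Hence $\sigma$ is locally H\"older continuous, by (\ref{rho}) and Lemma \ref{maxp}. Schauder estimates for $r\Delta u=\partial_x(S-\sigma)$ then give $u\in C^1(\Omega)$.

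\subsection{Comparison of $\sigma$ and $\psi_1$}
\begin{lem}\label{tilde}
There is a constant $A>h_1$ with the following property. There exist a locally Lipschitz function $\tilde\sigma$, a measurable function $a$ and a vector field $V$ on $\Omega$ such that
$$|\sigma-\tilde\sigma|\leq A\tau,\qquad\nabla\tilde\sigma=a\nabla u+V,\qquad h_1\leq a\leq A,\qquad|V|\leq A.$$
\end{lem}

\begin{proof}
Let $\gamma$ be a polygonal path in $\Omega$ from $z'$ to $z$, of length $|\gamma|$, and let $v_+$ and $v_-$ be the positive and negative variations of $u$ along $\gamma$. Along the reversed path, $u$ is $v_+$-increasing. Corollary \ref{path} gives
$$b_n(z)-b_n(z')\leq C(v_++|\gamma|+\tau)\qquad(1\leq n\leq N).$$
Now $\sigma-h_1u=\sum(1-h_1e_1^n)b_n$, and these coefficients are nonnegative by (\ref{en}). Since $u(z)-u(z')=v_+-v_-$, we get, for some constant $A>h_1$,
\begin{equation}\label{cost}
\sigma(z)-\sigma(z')\leq c(\gamma)+A\tau,\qquad c(\gamma):=Av_+-h_1v_-+A|\gamma|.
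\end{equation}
Define $\tilde\sigma(z)$ as the infimum of $\sigma(z')+c(\gamma)$ over all $z'\in\Omega$ and all such paths. The constant path and (\ref{cost}) show that $\sigma-A\tau\leq\tilde\sigma\leq\sigma$. The cost is additive under concatenation, so that $\tilde\sigma(z_2)\leq\tilde\sigma(z_1)+c([z_1,z_2])$. Hence $\tilde\sigma$ is locally Lipschitz, and at each point of differentiability
$$\nabla\tilde\sigma\cdot\xi\leq\max_{h_1\leq a\leq A}a\nabla u\cdot\xi+A|\xi|\qquad\text{for all }\xi\in\R^2.$$
The right-hand side is the support function of the convex set of vectors within distance $A$ of the segment $[h_1,A]\nabla u$. So $\nabla\tilde\sigma$ belongs to this set. We let $a\nabla u$ be the nearest point of the segment, with $a=h_1$ where $\nabla u=0$.
\end{proof}

\subsection{An approximate maximum principle}
\begin{lem}\label{AMP}
There is $r_0>0$ such that the following holds for $r\leq r_0$. Let $f$ be $\sigma-S$ or $S-\sigma$, let $D\subset\Omega$ be open, and let $\zeta$ be Lipschitz on $\Ob$ with $\partial_x\zeta\leq0$. If $f\leq\zeta$ on $\partial D$, then
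$$f\leq\zeta+C\Big(r^{1/3}\big(1+\|\nabla\zeta\|_\infty\big)+\tau r^{-2/3}\Big)\quad\text{in }D.$$
\end{lem}

\begin{proof}
Let $K=1+\|\nabla\zeta\|_\infty+\tau/r$. For $f=\pm(\sigma-S)$, put $\phi=\pm(\tilde\sigma-S)-\zeta$. By (\ref{baro}) and Lemma \ref{tilde},
$$\partial_x\phi+r\dv\big(a^{-1}\nabla\phi+Y\big)=-\partial_x\zeta\geq0,$$
where
$$Y=a^{-1}\big(\nabla\zeta\pm(\nabla S-V)\big)\pm r^{-1}(\sigma-\tilde\sigma,0),\qquad|Y|\lesssim K.$$
For $k\geq2A\tau$, the function $v=(\phi-k)_+\mathbf 1_D$ is Lipschitz with compact support in $D$. Let $D_k=\{v>0\}$. We test with $e^xv$ and use $\int e^xv\,\partial_xv=-\frac12\int e^xv^2$. This gives
$$\frac12\int e^xv^2+\frac rA\int e^x|\nabla v|^2\leq Cr\int_{D_k}\big(v|\nabla v|+K|\nabla v|+Kv\big).$$
For small $r$, Young's inequality yields $\|v\|_2^2+r\|\nabla v\|_2^2\lesssim rK^2|D_k|$. By the Gagliardo--Nirenberg inequality, for $k'>k$,
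$$(k'-k)^3|D_{k'}|\leq\|v\|_3^3\lesssim\|v\|_2^2\|\nabla v\|_2\lesssim rK^3|D_k|^{3/2}.$$
Since $3/2>1$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} shows that $|D_k|=0$ for $k=2A\tau+Cr^{1/3}K$. The result follows, because $f\leq\phi+\zeta+A\tau$ and $\tau\leq rK$.
\end{proof}

In the rest of this section, $\delta$ is as in Theorem \ref{main}, and $\delta_0<\min(1,L)$ is small enough to ensure $r\leq r_0$. Note that $\kappa\leq r^3$ and $r^{1/3}\leq\delta^2$.

We first estimate $X=\tau r^{-2/3}$. Lemma \ref{AMP} with $D=\Omega$ and $\zeta=\|S\|_\infty$ gives $\|\sigma\|_\infty\lesssim1+X$. The same bound holds for $u$, by (\ref{rho}) and Lemma \ref{maxp}. Lemma \ref{energy} then gives $r\|\nabla\psi\|_2^2\lesssim1+X$, so that $X^3\lesssim\kappa r^{-3}(1+X)$ by (\ref{tau}). Thus $X\lesssim1$, and using the same inequality again,
\begin{equation}\label{small}
\tau\leq\tau r^{-2/3}\lesssim\kappa^{1/3}/r\leq\delta.
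\end{equation}
Consequently, there is $\delta_1=C_1\delta$ such that the conclusion of Lemma \ref{AMP} becomes
\begin{equation}\label{AMP2}
f\leq\zeta+\delta_1\ \text{ in }D,\qquad\text{provided that }\|\nabla\zeta\|_\infty\leq\big(1+\|S\|_\infty+\|\nabla S\|_\infty\big)/\delta.
\end{equation}
Let $\mu(y)=S(0,y)$, with positive and negative parts $\mu_\pm$, and let $\chi(x)=(1-x/\delta)_+$. The function $\sigma-S$ equals $-\mu$ on the western wall and vanishes on the rest of $\partial\Omega$. Taking $D=\Omega$ and $\zeta=\mu_\mp\chi$, we obtain
\begin{equation}\label{sverdrup}
-\mu_+(y)\chi(x)-\delta_1\leq\sigma-S\leq\mu_-(y)\chi(x)+\delta_1\quad\text{in }\Ob.
\end{equation}

\subsection{Crossing the western boundary layer}
We do not know that $\sigma$ is almost monotone along parallels near the western wall. The next lemma provides other paths, which serve the same purpose.

\begin{lem}\label{cross}
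Let $\bar z=(\bar x,\bar y)\in\Ob$, with $\bar x\leq\delta$ and $\mu(\bar y)\geq0$. There is a path from the western wall to $(\delta,\bar y)$, passing through $\bar z$, along which $y=\bar y+O(\delta)$ and $\sigma$ is $C\delta$-increasing.
\end{lem}

\begin{proof}
In the strip $\Sigma=[0,\delta]\times[0,1]$, consider the two pairs
$$f_1=\sigma-S+\mu(y),\quad I_1=\Sigma\cap\{x=\delta\},\qquad\qquad f_2=S-\sigma,\quad I_2=\Sigma\cap\{x=0\}.$$
Let $(f,I)$ be either of them. By the boundary conditions and (\ref{sverdrup}), $|f|\lesssim1$ in $\Sigma$, $f\leq\delta_1$ on $\partial\Sigma\setminus I$, and $f\geq-\delta_1$ at latitude $\bar y$. We construct a path from $\bar z$ to $I$ in $\Sigma$ along which $f$ is $4\delta_1$-increasing.

Move horizontally from $\bar z$ towards $I$, and stop at the first point $z_0$ which lies in $I$ or satisfies $f\geq3\delta_1$. Suppose that we have reached $z_k=(x_k,y_k)\notin I$, with $v_k:=f(z_k)\geq3\delta_1$. Put
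$$\zeta=v_k-2\delta_1+|y-y_k|/\delta\geq\delta_1,$$
and let $U$ be the component of $\{f>\zeta\}$ in $\Sigma$ containing $z_k$. It does not meet $\partial\Sigma\setminus I$. If it did not meet $I$ either, it would be an open subset of $\Omega$ with $f=\zeta$ on $\partial U$. Then (\ref{AMP2}), applied with $\zeta-\mu$ if $f=f_1$, would give $v_k\leq v_k-\delta_1$, which is absurd. So there is a path in $U$ from $z_k$ to $I$. Follow it up to the first point $z_{k+1}$ which lies in $I$ or satisfies $f=v_k+\delta_1$. On this piece $\zeta<f\leq v_k+\delta_1$, so that
$$v_k-2\delta_1\leq f\leq v_k+\delta_1,\qquad|y-y_k|\leq3\delta\delta_1.$$
Every step but the last raises $f$ by $\delta_1$. We therefore reach $I$ after $O(1/\delta_1)$ steps, and the latitude changes by $O(\delta)$ in total. The resulting path has the required monotonicity.

On the path obtained for $f_1$, we have $\sigma=f_1+O(\delta)$. On the path obtained for $f_2$, we have $\sigma=\mu(\bar y)-f_2+O(\delta)$. Run through the second path backwards, then through the first, and return to latitude $\bar y$ along $I_1$. On this last segment $\osc\sigma\lesssim\delta$, by (\ref{sverdrup}).
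\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{sec4}
We treat the two theorems together. If $r>0$, $\delta\leq\delta_0$ is as above. If $r=0$, we set $\delta=(\kappa+\mathcal E)^{1/3}$ and suppose for the moment that $\delta\leq\delta_0$. In both cases,
\begin{equation}\label{hyp}
\tau\lesssim\delta,\qquad|\sigma-S|\lesssim\delta\ \text{ for }x\geq\delta,\qquad\text{and the conclusion of Lemma \ref{cross} holds.}
\end{equation}
For $r>0$, this was proved in Section \ref{sec3}. For $r=0$, $\psi$ is a linear function of $\sigma=S$ and of the $\eta_k$, whence $\tau^3\lesssim\kappa+\mathcal E$. Moreover, horizontal segments can be used in Lemma \ref{cross}, since $\sigma=O(\delta)$ for $x\leq\delta$.

Let $P$ be the closed set of latitudes $y$ such that $S(\cdot,y)\geq0$. By (W2), it contains $\{m_+>0\}$. We fix $n\in\{1,\dots,N-1\}$ and set
$$B=b_1+\dots+b_n,\qquad R=\sigma-B=\sum_{k>n}b_k,\qquad Q=B+\Lambda_ny=\sum_{j=1}^n\lambda_jq_{j+1}.$$
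Let $\mathcal U$ be the set where $\psi_2,\dots,\psi_{n+1}$ are all larger than $\tau$. By Lemma \ref{PB},
\begin{equation}\label{oscQ}
\osc Q\lesssim\delta\quad\text{on each component of }\mathcal U.
\end{equation}

\subsection{Structure of the solution on a parallel}
For $y\in P$, choose by (W2) a point $z_*(y)=(x_*,y)$, with $x_*\geq\delta$, such that $S(\cdot,y)$ is nondecreasing on $[\delta,x_*]$ and nonincreasing on $[x_*,L]$. Then $\sigma(z_*(y))=m_+(y)+O(\delta)$. We define
$$\Theta(y)=B(z_*(y)).$$

\begin{lem}\label{parallel}
Let $z\in\Ob$ have latitude $y\in P$. There is a path $\gamma$ from the western to the eastern wall, passing through $z$ and $z_*(y)$, whose latitude is $y+O(\delta)$, and on which
\begin{equation}\label{bounds}
-C\delta\leq b_k\leq b_k(z_*(y))+C\delta\qquad(1\leq k\leq N).
\end{equation}
There is a constant $C_2$ such that, if $R(z)\geq C_2\delta$, then $z$ and $z_*(y)$ lie in the same component of $\mathcal U$. Finally,
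\begin{equation}\label{min}
B(z)=\min\big(\sigma(z),\Theta(y)\big)+O(\delta).
\end{equation}
\end{lem}

\begin{proof}
Let $z=(x,y)$. We take the path of Lemma \ref{cross} through $(\min(x,\delta),y)$, and continue it along the parallel to the eastern wall. By (\ref{hyp}), $\sigma$ is $C\delta$-increasing up to $z_*(y)$ and $C\delta$-decreasing afterwards. By Corollary \ref{path}, so is each $b_k$. Since $b_k$ vanishes at both ends, (\ref{bounds}) follows.

By (\ref{en}), there is a constant $c>0$ such that for $2\leq j\leq n+1$, $\psi_j-cR$ is a combination of the $b_k$ with nonnegative coefficients. Thus
\begin{equation}\label{pos}
\psi_j\geq cR-O(\delta)\quad(2\leq j\leq n+1)\qquad\text{wherever all the $b_k$ are at least }-O(\delta).
\end{equation}
On the part of $\gamma$ between $z$ and $z_*(y)$, we have $R\geq R(z)-C\delta$. If $R(z)\geq C_2\delta$ with $C_2$ large, this part lies in $\mathcal U$, which proves the second claim.

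By (\ref{bounds}), $B(z)\leq\min(\sigma(z),\Theta(y))+C\delta$. If $R(z)<C_2\delta$, then $B(z)>\sigma(z)-C_2\delta$. Otherwise $B(z)=\Theta(y)+O(\delta)$, by (\ref{oscQ}). This proves (\ref{min}).
\end{proof}

\subsection{Identification of the thresholds}
\begin{lem}\label{upper}
For $y\in P$, $\Theta(y)\leq\theta_n^+(y)+C\delta$.
\end{lem}

\begin{proof}
Let $s\geq y$ achieve the minimum defining $\theta_n^+(y)$. If $s>y$, then $m_+>0$ on $[y,s)$, since a zero of $m_+$ there would give a smaller value. Hence $s\in P$ in all cases. Let $\gamma$ be the path of Lemma \ref{parallel} through $z_*(s)$. It lies in a band of latitudes $[s-C_3\delta,s+C_3\delta]$. If $y\geq s-C_3\delta$, then (\ref{bounds}) gives
$$\Theta(y)\leq m_+(y)+C\delta\leq m_+(s)+C\delta\leq\theta_n^+(y)+C\delta.$$

Assume now that $y<s-C_3\delta$, and let $i\geq2$. By (\ref{bounds}),
$$q_i\leq q_i(z_*(s))+C\delta\ \text{ on }\gamma,\qquad s\leq q_i(z_*(s))+C\delta.$$
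By Lemma \ref{maxp}, $z_*(y)$ is joined to $\partial\Omega$ by a path on which $q_i>q_i(z_*(y))-\delta$. If this path ends north of the band, it crosses the band from south to north and therefore meets $\gamma$. Otherwise it ends at a boundary point where $q_i\leq s+C_3\delta$. In both cases,
$$q_i(z_*(y))\leq q_i(z_*(s))+C\delta.$$
Summing with the weights $\lambda_{i-1}$ over $2\leq i\leq n+1$, we get
$$\Theta(y)+\Lambda_ny\leq\Theta(s)+\Lambda_ns+C\delta\leq m_+(s)+\Lambda_ns+C\delta,$$
which is the claim.
\end{proof}

\begin{lem}\label{lower}
For $y\in P$, $\Theta(y)\geq\theta_n^+(y)-C\delta$.
\end{lem}

\begin{proof}
We follow the pool northwards. Let $y_k=y+k\delta$, and let $C_4$ be large compared with all previous constants. Suppose that $y_k\in P$ and $R(z_*(y_k))\geq C_4\delta$. By (\ref{bounds}), $m_+(y_k)\geq(C_4-C)\delta$. Since $m_+$ is Lipschitz and $m_+(1)=0$, it follows that $y_{k+1}<1$ and $m_+(y_{k+1})>0$. So $y_{k+1}\in P$.

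On the vertical segment from $z_*(y_k)$ to latitude $y_{k+1}$, we have $\osc\sigma\lesssim\delta$ by (\ref{hyp}). By Corollary \ref{path}, all the $b_j$ are at least $-C\delta$ on this segment, and $R\geq(C_4-C)\delta\geq C_2\delta$. By (\ref{pos}), the segment lies in $\mathcal U$. By Lemma \ref{parallel}, its upper end is in the same component of $\mathcal U$ as $z_*(y_{k+1})$. Thus $z_*(y_k)$ and $z_*(y_{k+1})$ lie in the same component.

This cannot continue indefinitely, so there is a first $k\geq0$ with $y_k\in P$ and $R(z_*(y_k))<C_4\delta$. Then $\Theta(y_k)\geq m_+(y_k)-C\delta$. Either $k=0$, or $z_*(y)$ and $z_*(y_k)$ lie in the same component of $\mathcal U$. A single application of (\ref{oscQ}) gives
$$\Theta(y)+\Lambda_ny\geq m_+(y_k)+\Lambda_ny_k-C\delta\geq\theta_n^+(y)+\Lambda_ny-C\delta.\qedhere$$
\end{proof}

\subsection{End of the proof of Theorems \ref{main} and \ref{main2}}
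Existence was proved in Lemma \ref{exist}. By Lemmas \ref{parallel}, \ref{upper} and \ref{lower}, at every point whose latitude is in $P$ we have $\sigma\geq-C\delta$ and
$$b_1+\dots+b_n=\min\big(\sigma,\theta_n^+(y)\big)+O(\delta)\qquad(1\leq n<N).$$
In view of (\ref{coord}) and (\ref{Psi}), this means that
\begin{equation}\label{final}
|\psi-\Psi(y,\sigma)|\lesssim\delta.
\end{equation}
The transformation
$$\psi(x,y)\mapsto-\psi(x,1-y),\qquad q_i(x,y)\mapsto1-q_i(x,1-y),\qquad w(x,y)\mapsto-w(x,1-y)$$
preserves (\ref{sys}), (W1), (W2) and $\delta$, and exchanges $\theta_n^+(y)$ with $\theta_n^-(1-y)$. Hence (\ref{final}) also holds on the parallels where $S\leq0$, and so in all of $\Ob$.

For $r>0$, this is (\ref{est2}). Estimate (\ref{est1}) follows from (\ref{sverdrup}), because $\Psi$ is Lipschitz. The last statement of Theorem \ref{main} follows from Lemma \ref{PB} and (\ref{small}).

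For $r=0$, we have $\sigma=S$, and (\ref{final}) is the upper bound in (\ref{kato}) when $\delta\leq\delta_0$. When $\delta>\delta_0$ that bound is trivial, since $\|\psi\|_\infty\lesssim1$ by (\ref{coord}) and Lemma \ref{maxp}. For the lower bound, note that $S$ vanishes at both ends of each parallel, so that
$$\int_0^Lw\,\Psi_1(y,S)\,dx=\int_0^L\Psi_1(y,S)\,\partial_xS\,dx=0.$$
Therefore (\ref{enid}) gives
$$\mathcal E=-\int_\Omega w\big(\psi_1-\Psi_1(y,S)\big)\lesssim\|\psi-\Psi(y,S)\|_\infty.$$
Finally, under (\ref{strat}), whose left-hand side is an empty sum if $N\leq3$, Lemma \ref{energy} gives $\mathcal E\lesssim\kappa$. This completes the proof of both theorems.\qed

\end{document}
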